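\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\begin{center}
{\Large\bf On almost sure Bose--Einstein condensation into the ground state in the Luttinger--Sy model and in other Poisson random potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an ideal Bose gas among Poisson distributed impurities. These are either point potentials of any strength on the line (the Luttinger--Sy model), or soft obstacles or hard balls in any dimension $d$. Our main result is that the fraction of particles in the one-particle ground state converges almost surely to $(1-\rho_c/\rho)_+$, and that no other eigenstate is macroscopically occupied. We also prove two sharp results on the lowest energy gap at particle number $N$. Multiplied by $(\ln N)^{1+2/d}$, the gap has an exponential limit law. For almost every fixed configuration it is eventually at least $N^{-1+1/d}$, up to a logarithmic factor, and this exponent is optimal.
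\end{abstract}

\section{Introduction}

This paper concerns the type of Bose--Einstein condensation (BEC) of an ideal Bose gas in a Poisson random potential. Such a potential has very few states of low energy. As a consequence, above a finite critical density $\rho_c$ the excess particles accumulate in an arbitrarily narrow band at the bottom of the spectrum \cite{LPZ}. This is generalized BEC. The Kac--Luttinger conjecture \cite{KL}, in its strong form, says that all of the excess goes into the ground state, so that in particular the condensation is of type I. To decide this one has to control the gap between the two lowest eigenvalues.

For the Luttinger--Sy (LS) model \cite{LS} with infinite interaction strength, the conjecture was established in \cite{LZ,KPS20}. For finite strength, Kerner, Pechmann and Spitzer \cite{KPS19} proved that the occupation number $n_N^1$ of the ground state satisfies $\limsup_N n_N^1/N>0$ almost surely if the density $\rho$ exceeds $\rho_c$. They left open whether the limit exists and whether other states take part in the condensate. In \cite{KPS20} they showed that a gap condition implies type-I BEC in probability. For finite-strength point impurities and soft obstacles on the line, Pechmann \cite{P} proved that only the ground state is macroscopically occupied with a probability that is close to one if the strength is large. For hard balls in dimension $d\ge2$, Sznitman \cite{S23} proved that the gap exceeds $\sigma(\ln N)^{-1-2/d}$ with a probability close to one if $\sigma$ is small, and he deduced the conjecture in the sense of convergence in probability. He expected this scale to be the correct one, and he noted that his proof relies on the obstacles being hard balls.

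We prove that, almost surely,
\[
\lim_{N\to\infty}\frac{n_N^1}{N}=\Big(1-\frac{\rho_c}{\rho}\Big)_+\qquad\text{and}\qquad\lim_{N\to\infty}\ \sup_{j\ge2}\frac{n_N^j}{N}=0
\]
for the LS model of every strength, and for soft obstacles and hard balls in every dimension. For the LS model with fixed finite strength and for fixed soft obstacles this appears to be new even in probability. We also show that the lowest eigenvalues converge, after rescaling, to a Poisson process. This confirms the scale expected in \cite{S23} and gives the limit law of the gap. Limit laws of this kind are known for point impurities on the line \cite{GMS,KQ} and for lattice potentials with doubly exponential tails \cite{BK}. We know of none for Poisson obstacles in $d\ge2$; the analogous question for lattice obstacles is raised in \cite{DX}.

The idea of lowering an eigenvalue by dilating the Poisson configuration is Sznitman's \cite{S23}. Our coarse graining is a simple relative of his method of enlargement of obstacles \cite{S98}, and the passage from a gap to BEC follows the scheme of \cite{KPS19,KPS20}. We add two ingredients. First, the energy of a low-lying state is almost purely kinetic, so that it reacts to a dilation as it would for the free Laplacian, also for soft obstacles. Together with the exact cost of the dilation, this determines the local behavior of the Lifshitz tail. Second, we prove a Wegner-type estimate that is linear down to arbitrarily short energy intervals. It allows us to treat all $N$ in a dyadic range at once, including the near-crossings of levels that occur when the growing box reaches a new large clearing.

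Section~\ref{secPrelim} introduces the models and recalls standard facts. Section~\ref{secMain} contains the results on the energy gap and the main result, Theorem~\ref{thmBEC}. The auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{secPrelim}

Let $\omega=\{x_j\}$ be a Poisson point process on $\R^d$, $d\ge1$, with intensity $\nu>0$. For real $f\in H^1(\R^d)$ we put
\[
q_\omega[f]:=T[f]+U_\omega[f],\qquad T[f]:=\int|\nabla f|^2\ud x ,
\]
where the potential energy $U_\omega$ is one of the following.
\begin{itemize}
\item[(P)] \emph{Point impurities (LS model).} Here $d=1$ and $U_\omega[f]=\gamma\sum_jf(x_j)^2$ with $\gamma\in(0,\infty]$ and $\infty\cdot0:=0$. In this case we set $a:=1$.
\item[(S)] \emph{Soft obstacles.} Here $U_\omega[f]=\sum_j\int u(x-x_j)f(x)^2\ud x$. The function $u\ge0$ is bounded and measurable, vanishes outside the ball $B(0,a)$, and has $\int u>0$.
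\item[(H)] \emph{Hard balls.} Here $U_\omega[f]=0$ if $f$ vanishes almost everywhere on $\bigcup_jB(x_j,a)$, and $U_\omega[f]=\infty$ otherwise, where $a>0$.
\end{itemize}
All statements below hold in each of the three cases.

For a bounded open set $D$, let $\lambda_1(D)\le\lambda_2(D)\le\dots$ be the eigenvalues of $q_\omega$ on $\{f\in H^1_0(D):q_\omega[f]<\infty\}$; they are $\infty$ if this space is trivial. We write $\lambda_k(D,\omega)$ if the configuration matters, and $\cC(D,E):=|\{k:\lambda_k(D)\le E\}|$. These quantities depend only on the points within distance $a$ of $D$. The count $\cC(D,E)$ is increasing in $D$ and superadditive over disjoint sets. By $Q_\ell(z)$ we denote the open cube of side $\ell$ centered at $z$, and $Q_\ell:=Q_\ell(0)$. Positive constants $c,C$ are non-random, depend only on the parameters of the model, and may change from line to line.

The integrated density of states is $\cN(E):=\lim_{\ell\to\infty}\ell^{-d}\,\E\,\cC(Q_\ell,E)$. Almost surely, the eigenvalue counting measures of $Q_\ell$, divided by $\ell^d$, converge vaguely to $\mathrm d\cN$; see \cite{PF}. For every box $Q$, superadditivity and comparison with the free Laplacian give
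\begin{equation}\label{count}
\PP(\lambda_1(Q)\le E)\le\E\,\cC(Q,E)\le|Q|\,\cN(E),\qquad\cC(Q,E)\le C|Q|E^{d/2}.
\end{equation}
Let $v$ be the volume of the ball whose lowest Dirichlet eigenvalue is $1$, and let $\kappa:=\nu v$. For $d=1$ one has $\kappa=\pi\nu$. We set
\[
G(y):=\cN\big((\kappa/y)^{2/d}\big),\qquad y>0 .
\]
This function is non-increasing. The classical Lifshitz-tail asymptotics \cite{DV,PF}, which also follows from Lemma~\ref{lemLif}, reads
\begin{equation}\label{lif}
\ln G(y)=-y\,(1+o(1)),\qquad y\to\infty .
\end{equation}

\begin{defn}[Thermodynamic limit and occupation numbers]
Fix a density $\rho>0$ and an inverse temperature $\beta>0$. For $N\in\mathbb N$ let $L_N:=(N/\rho)^{1/d}$, $\Lambda_N:=Q_{L_N}$ and $E_N^j:=\lambda_j(\Lambda_N)$. With $\cB(E):=(\e^{\beta E}-1)^{-1}$, the grand-canonical occupation numbers are $n_N^j:=\cB(E_N^j-\mu_N)$, where $\mu_N<E_N^1$ is determined by $\sum_jn_N^j=N$. The critical density is $\rho_c:=\int_{(0,\infty)}\cB\ud\cN$.
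\end{defn}

By \eqref{count} and \eqref{lif}, $\rho_c$ is finite. In case (H) one may have $E_N^1=\infty$, almost surely for only finitely many $N$; we then put $n_N^j:=0$.

We use four more standard facts. First, if $\varphi,\psi$ are eigenfunctions on $D$ with eigenvalues $\lambda,\lambda'$, and $\chi$ is bounded and Lipschitz, then
\begin{equation}\label{cut}
q_\omega(\chi\varphi,\chi\psi)=\tfrac12(\lambda+\lambda')\langle\chi\varphi,\chi\psi\rangle+\int|\nabla\chi|^2\varphi\psi\ud x .
\end{equation}
Second, the IMS localization formula \cite[Theorem 3.2]{CFKS} and the min-max principle give a constant $C_0$ such that, for $0<b\le\ell/2$,
\begin{equation}\label{ims}
\cC(D,E-C_0b^{-2})\le\sum_{z\in(\ell-b)\Z^d}\cC(D\cap Q_\ell(z),E).
\end{equation}
Taking expectations and letting $D$ exhaust $\R^d$ through cubes, we get
\begin{equation}\label{ims2}
(\ell-b)^d\,\cN(E-C_0b^{-2})\le\E\,\cC(Q_\ell,E).
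\end{equation}
Third, a ground state $\varphi$ on $D$ can be chosen non-negative. If $\lambda_1(D)\le1$, domination of semigroups gives
\begin{equation}\label{dom}
\varphi\le2\e^{\Delta/2}\varphi ,
\end{equation}
where $\Delta$ is the Laplacian on $\R^d$ or the Dirichlet Laplacian of a half-space containing $D$. Fourth, a dilation by $\e^s$ turns a Poisson process of intensity $\nu\e^{ds}$ into one of intensity $\nu$. Hence, if $Q$ is a cube centered at the origin and the event $A$ depends only on the points in $2\e^sQ$, then
\begin{equation}\label{tilt}
\PP(A)=\E\big[Z_s\,\mathbf 1\{\e^s\omega\in A\}\big],\qquad Z_s:=\exp\big(ds\,|\omega\cap2Q|-\nu|2Q|(\e^{ds}-1)\big).
\end{equation}

From now on, a large length $R$ is always tied to $E$, $\widehat E$ and $y$ by
\begin{equation}\label{conv}
E=R^{-2},\qquad\widehat E=(4/3)^{2/d}E,\qquad y=\kappa R^d ,
\end{equation}
so that $\cN(E)=G(y)$.

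\section{Main results}\label{secMain}

The asymptotics \eqref{lif} is too coarse to separate neighboring eigenvalues, which correspond to values of $y$ at a distance of order one. We therefore begin with a local version of it.

\begin{theorem}[Local form of the Lifshitz tail]\label{thmLoc}
For every $x\in\R$,
\[
\lim_{y\to\infty}\frac{G(y+x)}{G(y)}=\e^{-x}.
\]
\end{theorem}

\begin{proof}
Fix $x\in\R$ and $\eta>0$. Put $s:=x/(dy)$ and $Q:=Q_\ell$ with $\ell:=R(\ln R)^3$. Let $A$ be the event that $\lambda_1(Q)\le E$, that $Q$ is regular (Definition~\ref{defReg}), and that
\[
\big|\,|\omega\cap2Q|-\nu|2Q|+y\,\big|\le R^{d-1/20}.
\]
Since $\kappa(E-R^{-d-3})^{-d/2}=y+o(1)$, Lemmas~\ref{lemReg} and~\ref{lemSmall} give
\[
\PP(A)\ge(1-o(1))\,|Q|\,G(y+\eta).
\]
Uniformly on $A$ we have
\[
\ln Z_s=ds\big(|\omega\cap2Q|-\nu|2Q|\big)+O(s^2|Q|)=-x+o(1).
\]
By Lemma~\ref{lemDil}, on $A$ we also have $\lambda_1(\e^sQ,\e^s\omega)\le t:=E(1-2s+|s|R^{-1/13})$. Note that $\kappa t^{-d/2}=y+x+o(1)$. So \eqref{count} and \eqref{tilt} yield, for large $y$,
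\[
\e^{ds}|Q|\,G(y+x-\eta)\ge\PP\big(\lambda_1(\e^sQ)\le t\big)\ge\E[Z_s\mathbf 1_A]\ge(\e^{-x}-o(1))\,|Q|\,G(y+\eta).
\]
We replace $y$ by $y-\eta$ and $x$ by $x+2\eta$, and then let $\eta\searrow0$. This shows that $\liminf_yG(y+x)/G(y)\ge\e^{-x}$ for every real $x$. The same inequality for $-x$, applied at the point $y+x$, is the matching upper bound.
\end{proof}

Since $G$ is monotone, it follows that
\begin{equation}\label{cont}
G(y+o(1))=(1+o(1))\,G(y).
\end{equation}
In particular, for every positive sequence $p_N\to0$ the numbers $y_N:=\inf\{y:G(y)\le p_N\}$ satisfy $G(y_N)/p_N\to1$. Moreover, \eqref{count}, \eqref{cont} and Lemma~\ref{lemSmall} give
\begin{equation}\label{tile}
\PP(\lambda_1(Q_\ell)\le E)=(1+o(1))\,\ell^d\,\cN(E)\qquad\text{uniformly for }R(\ln R)^3\le\ell\le R^2 .
\end{equation}

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a Poisson process of unit intensity on $(0,\infty)$.

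\begin{theorem}[Energy gap in distribution]\label{thmPoi}
There are non-random numbers $y_N=(1+o(1))\ln N$ such that, for every $k$,
\[
\big(\kappa(E_N^j)^{-d/2}-y_N\big)_{j\le k}\longrightarrow(-\ln\Gamma_j)_{j\le k}
\]
in distribution. Consequently,
\begin{equation}\label{gaplaw}
\Big(\tfrac d2\,\kappa^{-2/d}(\ln N)^{1+2/d}\,(E_N^j-E_N^1)\Big)_{j\le k}\longrightarrow\big(\ln(\Gamma_j/\Gamma_1)\big)_{j\le k}
\end{equation}
in distribution. For $j=2$ the limit is exponentially distributed with mean one.
\end{theorem}

\begin{proof}
Choose $y_N$ with $|\Lambda_N|G(y_N)\to1$. Then $y_N/\ln N\to1$ by \eqref{lif}. The energies $t_N(x):=(\kappa/(y_N+x))^{2/d}$ satisfy $|\Lambda_N|\cN(t_N(x))\to\e^{-x}$ by Theorem~\ref{thmLoc}.

With $\ell:=t_N(0)^{-3/4}$, we place $(1-o(1))|\Lambda_N|\ell^{-d}$ cubes of side $\ell$ in $\Lambda_N$ at mutual distances larger than $2a$. Their ground-state energies are independent and identically distributed. Let $X_N(x)$ be the number of these energies that are at most $t_N(x)$. By \eqref{tile}, $\E X_N(x)\to\e^{-x}$. By the Poisson limit theorem for multinomial distributions, the finite-dimensional distributions of $X_N$ converge to those of $x\mapsto|\{j:-\ln\Gamma_j\ge x\}|$.

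The difference $\cC(\Lambda_N,t_N(x))-X_N(x)$ is a non-negative integer. By \eqref{count} its expectation is at most $|\Lambda_N|\cN(t_N(x))-\E X_N(x)\to0$. So it vanishes with probability tending to one, which proves the first claim. The mean value theorem for $y\mapsto(\kappa/y)^{2/d}$ now gives \eqref{gaplaw}. Finally, $\Gamma_1/\Gamma_2$ is uniformly distributed on $(0,1)$.
\end{proof}

For a fixed configuration there are exceptional values of $N$. The next theorem shows how small the gap can then be.

\begin{theorem}[Almost sure energy gap]\label{thmGap}
There are constants $p,C>0$ such that, almost surely,
\begin{align}
E_N^2-E_N^1&\ge N^{-1+1/d}(\ln N)^{-p}&&\text{for all but finitely many }N,\label{gaplow}\\
E_N^2-E_N^1&\le CN^{-1+1/d}&&\text{for infinitely many }N.\label{gapup}
\end{align}
\end{theorem}

\begin{proof}
We treat all $N$ in the range $\mathcal I_m:=\{2^m,\dots,2^{m+1}\}$ together. Choose $E=E_m$ with $\cN(E_m)=(1+o(1))m2^{-m}$. With the convention \eqref{conv}, we then have $y=\kappa R^d=(1+o(1))m\ln2$. We put
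\[
L:=L_{2^m},\qquad w:=R^{d+2},\qquad\varepsilon:=L^{1-d}m^{-p_0},\qquad\mathcal Z:=\Z^d\cap Q_{4L},
\]
where $p_0$ is a large constant. Then $|\mathcal Z|\le C2^m$, and for large $m$
\begin{equation}\label{small}
2\varepsilon\le R^{-d-3},\qquad\e^{-cw/R}\le\min\{\varepsilon,4^{-m}\},\qquad\PP(\lambda_1(Q_{2w})\le E)\le m^C2^{-m}.
\end{equation}
We call $z,z'\in\mathcal Z$ \emph{distant} if $|z-z'|_\infty>4w$. The configurations in $Q_{4w}(z)$ and $Q_{4w}(z')$ are then independent.

\smallskip
\emph{Step 1.} We claim that, almost surely, the following statements hold for all large $m$.
\begin{itemize}
\item[(a)] $E_N^1\le E-R^{-d-3}$ for all $N\in\mathcal I_m$.
\item[(b)] $\lambda_2(Q_{10w}(z))>\widehat E$ for all $z\in\mathcal Z$.
\item[(c)] If $z\in\mathcal Z$ and $\lambda_1(Q_{2w}(z))\le E$, then $Q_{2w}(z)$ is regular.
\item[(d)] There are no distant $z,z'$ with $\big||z|_\infty-|z'|_\infty\big|\le2w$ such that $\lambda_1(Q_w(z))\le E$ and $\lambda_1(Q_w(z'))\le E$.
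\item[(e)] There are no distant $z,z'$ and $N\in\mathcal I_m$ such that $\lambda':=\lambda_1(\Lambda_N\cap Q_w(z'))\le E$, the cube $Q_{2w}(z)$ is regular, and both $\lambda_1(Q_w(z))$ and $\lambda_1(Q_{2w}(z))$ lie in $(0,E]\cap[\lambda'-2\varepsilon,\lambda'+2\varepsilon]$.
\end{itemize}
By the Borel--Cantelli lemma it suffices to show that the probabilities of failure are summable in $m$.

For (a) we need only consider $N=2^m$. We place independent cubes of side $R^{3/2}$ in $\Lambda_N$ as in the previous proof. By \eqref{cont} and \eqref{tile}, the probability that none of them has an eigenvalue in $(0,E-R^{-d-3}]$ is at most $\e^{-cm}$.

By Lemma~\ref{lemLif}, (b) fails with probability at most $C2^m\e^{-4y/3}\le\e^{-cm}$. By Lemma~\ref{lemReg} and \eqref{small}, (c) fails with a probability smaller than any negative power of $m$. In (d) there are at most $C2^mwL^{d-1}$ pairs. By independence each contributes at most $m^C4^{-m}$, so the total is at most $m^C/L$.

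For (e), fix distant $z,z'$. The set $\Lambda_N\cap Q_w(z')$ is empty or equal to $Q_w(z')$ unless $\big|L_N/2-|z'|_\infty\big|<w/2$. Consecutive values of $L_N$ differ by at least $cL^{1-d}$. So this set takes at most $CwL^{d-1}$ different values as $N$ runs through $\mathcal I_m$. For each value we condition on the configuration in $Q_{4w}(z')$, which fixes $\lambda'$, and apply Lemma~\ref{lemWeg} at $z$. Thus (e) fails with probability at most
\[
C4^m\cdot wL^{d-1}\cdot m^C2^{-m}\cdot R^C\varepsilon\,\cN(E)\le m^{C-p_0},
\]
where $C$ does not depend on $p_0$. This is summable if $p_0$ is large.

\smallskip
\emph{Step 2: proof of \eqref{gaplow}.} Assume (a)--(e), and suppose that $E_N^2-E_N^1\le\varepsilon$ for some $N\in\mathcal I_m$. By (a), (b), \eqref{small} and Lemma~\ref{lemLoc}, there are distant $z_1,z_2$ with
\[
E_N^1\le\lambda_1(\Lambda_N\cap Q_w(z_i))\le E_N^1+2\varepsilon\le E,\qquad i=1,2 .
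\]
If neither cube $Q_{2w}(z_i)$ were contained in $\Lambda_N$, both $|z_i|_\infty$ would lie within $w$ of $L_N/2$, contrary to (d). So we may assume that $Q_{2w}(z_1)\subset\Lambda_N$. Then
\[
E_N^1\le\lambda_1(Q_{2w}(z_1))\le\lambda_1(Q_w(z_1))\le E_N^1+2\varepsilon ,
\]
and $Q_{2w}(z_1)$ is regular by (c). This contradicts (e). Hence \eqref{gaplow} holds with $p=p_0+1$.

\smallskip
\emph{Step 3: proof of \eqref{gapup}.} We first show that, for large $N$,
\begin{equation}\label{step}
E_N^1-E_{N+1}^1\le Ch,\qquad h:=(L_{N+1}-L_N)/2\le CN^{-1+1/d}.
\end{equation}
Since $E_N^1\le1$ by (a), we may assume that $h$ is small. Let $\varphi\ge0$ be a normalized ground state on $\Lambda_{N+1}$. The Dirichlet heat kernel of the half-line at time $1/2$, with one argument equal to $t$, has $L^2$-norm at most $Ct$ in the other. By \eqref{dom}, the integral of $\varphi^2$ over the hyperplane at distance $t$ from a face of $\Lambda_{N+1}$ is therefore at most $Ct^2$. So the integral of $\varphi^2$ over the $2h$-neighborhood of $\partial\Lambda_{N+1}$ is at most $Ch^3$. Now \eqref{cut} with $\chi:=\min\{1,\operatorname{dist}(\cdot,\Lambda_N^c)/h\}$ gives \eqref{step}.

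For large $m$ and $N\in\mathcal I_m$, Lemma~\ref{lemLoc} provides a cube $Q_w(z_{m,N})$ with
\[
\lambda_1(\Lambda_N\cap Q_w(z_{m,N}))\le E_N^1+4^{-m}\le E_m .
\]
We list these cubes in the lexicographic order of $(m,N)$. If the cube with index $(m,N)$ is disjoint from its predecessor, then the min-max principle and \eqref{step} give $E_N^2-E_N^1\le CN^{-1+1/d}$.

Suppose that this happens only finitely often. For large fixed $m$, consecutive centers are then at $|\cdot|_\infty$-distance less than $w$. By (b), no two centers are at a distance in $[w,4w]$. So all centers belonging to $m$ lie within $w$ of the first one. Summing over $m$ and using $w\le m^C$, we see that for large $m$ all cubes belonging to $m$ lie in $Q_{m^{C'}}$, with a non-random $C'$. Thus $\lambda_1(Q_{m^{C'}})\le E_m$ for all large $m$. This has probability zero, because $\PP(\lambda_1(Q_{m^{C'}})\le E_m)\to0$ by \eqref{count}.
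\end{proof}

We can now prove the main result.

\begin{theorem}[Macroscopic occupation of the ground state only]\label{thmBEC}
For all $\rho,\beta>0$ one has, almost surely and in the $r$th mean for every $1\le r<\infty$,
\[
\lim_{N\to\infty}\frac{n_N^1}{N}=\Big(1-\frac{\rho_c}{\rho}\Big)_+\qquad\text{and}\qquad\lim_{N\to\infty}\ \sup_{j\ge2}\frac{n_N^j}{N}=0 .
\]
\end{theorem}

\begin{proof}
Since $0\le n_N^j/N\le1$, it suffices to prove almost sure convergence. The second claim follows from \eqref{gaplow}, because $n_N^j\le[\beta(E_N^2-E_N^1)]^{-1}$ for $j\ge2$.

For the first claim we need two bounds on the number of low eigenvalues. Let $E_m$ be as in the previous proof, and fix $\delta>0$ with $(1+\delta)^{-d/2}>1-1/(4d)$. By \eqref{count} and \eqref{lif}, $\E\,\cC(\Lambda_{2^{m+1}},(1+\delta)E_m)\le C2^{m/(4d)}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for large $m$,
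\begin{equation}\label{few}
\cC(\Lambda_N,(1+\delta)E_m)\le N^{1/(2d)}\qquad\text{for all }N\in\mathcal I_m .
\end{equation}
Next, for a box $Q$ let $Y(Q):=\sum_{k:\lambda_k(Q)\le1}\lambda_k(Q)^{-2}$. This is a non-negative, stationary, superadditive and increasing function of $Q$. By \eqref{count} and \eqref{lif},
\[
|Q|^{-1}\,\E Y(Q)\le\int_{(0,1]}t^{-2}\ud\cN(t)<\infty .
\]
The superadditive ergodic theorem \cite{AK} thus shows that $Y(Q_{2n})/|Q_{2n}|$ has a finite limit as $n\to\infty$, almost surely. Hence $K:=\sup_NY(\Lambda_N)/|\Lambda_N|$ is almost surely finite.

Let $0<\eta<1$ and $N\in\mathcal I_m$ with $m$ large. Since $E_N^1\le E_m$ by (a), every eigenvalue $E_N^j>(1+\delta)E_m$ satisfies $E_N^j-E_N^1\ge\delta E_N^j/(1+\delta)$. For the remaining excited states we use \eqref{gaplow} and \eqref{few}. We obtain
\begin{equation}\label{low}
\frac1{|\Lambda_N|}\sum_{j\ge2:\,E_N^j\le\eta}\cB(E_N^j-E_N^1)\le\frac\rho\beta N^{-1/(2d)}(\ln N)^p+\frac{1+\delta}{\beta\delta}K\eta .
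\end{equation}

Now fix a typical $\omega$. Since $\mu_N<E_N^1\to0$, every subsequence has a further subsequence along which $\mu_N\to\mu\in[-\infty,0]$. Let $\eta$ be a continuity point of $\cN$. On $[\eta,\infty)$ the functions $\cB(\cdot-\mu_N)$ converge uniformly and have a common exponentially decaying bound. Vague convergence and the second inequality in \eqref{count} therefore give
\[
\frac1{|\Lambda_N|}\sum_{j:\,E_N^j>\eta}n_N^j\longrightarrow\int_{(\eta,\infty)}\cB(t-\mu)\ud\cN(t)
\]
along the subsequence. We combine this with \eqref{low} and let $\eta\searrow0$. As $\sum_jn_N^j=\rho|\Lambda_N|$, the result is
\[
\frac{n_N^1}{|\Lambda_N|}\longrightarrow\rho-\int_{(0,\infty)}\cB(t-\mu)\ud\cN(t).
\]
If $\mu=0$, the limit is $\rho-\rho_c$, which must then be non-negative. If $\mu<0$, then $n_N^1$ stays bounded, so the limit is zero and $\rho\le\rho_c$. In both cases the limit equals $(\rho-\rho_c)_+$. Hence the whole sequence converges to this value.
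\end{proof}

For the excited states we obtain the exact order of magnitude.

\begin{cor}
Let $\rho>\rho_c$ and $k\ge2$. Then, in distribution,
\[
\bigg(\frac{n_N^j}{(\ln N)^{1+2/d}}\bigg)_{2\le j\le k}\longrightarrow\bigg(\frac{d}{2\beta\kappa^{2/d}\ln(\Gamma_j/\Gamma_1)}\bigg)_{2\le j\le k}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thmBEC}, $E_N^1-\mu_N=O(1/N)$ almost surely. The claim now follows from \eqref{gaplaw} and from $\beta t\,\cB(t)\to1$ as $t\searrow0$.
\end{proof}

\begin{remarks}
(i) For $\rho>\rho_c$ the result carries over to the canonical ensemble. There the occupations of the excited states are independent geometric variables with means $\cB(E_N^j-E_N^1)$, conditioned on their sum being at most $N$. By the proof above, with $E_N^1$ in place of $\mu_N$, the unconditioned sum has mean $(\rho_c/\rho+o(1))N$. Its variance is at most $1+\cB(E_N^2-E_N^1)$ times the mean, hence $o(N^2)$. So for almost every $\omega$ the conditioning is negligible, and the fraction of particles in the ground state tends to $1-\rho_c/\rho$ in Gibbs probability.

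(ii) It matters that $N$ is an integer. Suppose that $N$ may take all positive real values. Step 3 in the proof of Theorem~\ref{thmGap} uses only (a) and (b), so it applies to a grid of mesh $8^{-m}$ in $[2^m,2^{m+1}]$. Almost surely, it yields a sequence $N\to\infty$ with $E_N^2-E_N^1\le CN^{-2}$, and hence with $n_N^2/n_N^1\to1$. For $\rho>\rho_c$, the almost sure statement of Theorem~\ref{thmBEC} is then false.

(iii) The proof of \eqref{cont} needs only the case $x>0$ of the argument for Theorem~\ref{thmLoc}. Therefore Theorems~\ref{thmGap} and~\ref{thmBEC} use Lemma~\ref{lemDil} only for $s\ge0$. They thus also hold for every compactly supported measurable $u:\R^d\to[0,\infty]$ with $\int u>0$ and $u(tx)\le u(x)$ for $t\ge1$, since in that case expanding the configuration together with the wave function does not increase the potential energy. This includes hard convex bodies.
\end{remarks}

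\subsection*{Conclusion}

In the Luttinger--Sy model of any strength, and among soft obstacles or hard balls in any dimension, the whole condensate almost surely occupies the one-particle ground state (Theorem~\ref{thmBEC}). The gap above the ground state is typically of order $(\ln N)^{-1-2/d}$ (Theorem~\ref{thmPoi}), and its smallest values for a fixed configuration are of order $N^{-1+1/d+o(1)}$ (Theorem~\ref{thmGap}). We have not determined the best power $p$ in \eqref{gaplow}. Single-site potentials of unbounded range and hard obstacles of arbitrary shape are not covered by our arguments.

\appendix
\section{Appendix}

Here we prove the lemmas used above. Throughout, $R$ is sufficiently large and $E,\widehat E,y$ are as in \eqref{conv}. A cube is called \emph{admissible} if its side lies between $R\ln R$ and $R^{d+4}$.

We start with a coarse graining. A unit cell $z+[0,1)^d$, $z\in\Z^d$, is \emph{occupied} if it contains a point of $\omega$. We group the cells into cubic blocks of side $r:=\lceil R^{1/2}\rceil$. A block is \emph{sparse} if at most $R^{-1/4}r^d$ of its cells are occupied. Let $S=S(\omega)$ be the union of the sparse blocks.

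\begin{lemma}\label{lemCG}
\begin{itemize}
\item[(i)] For all $f\in H^1(\R^d)$ one has $\int_{S^c}f^2\le CR^{5/4}q_\omega[f]$.
\item[(ii)] For admissible $Q$ and $V>0$ one has $\PP(|S\cap Q|\ge V)\le\exp(-\nu V(1-R^{-1/5}))$. The threshold for $R$ is locally uniform in $\nu$.
\item[(iii)] Let $A\subset\R^d$ with $|A|\le2vR^d$. Let $0\le f\in H^1(\R^d)$ satisfy $\|f\|=1$ and $\int_{A^c}f^2\le C_1R^{-3/4}$. Then $vT[f]^{-d/2}\le|A|+CR^{d-1/4}$, where $C$ depends on $C_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x\in\R^d$ and $B_x:=B(x,a+\sqrt d)$ one has
\[
\int_{B_x}f^2\le C\Big(\int_{B_x}|\nabla f|^2+U_{\{x\}}[f]\Big).
\]
This follows from the usual compactness argument, since a non-zero constant has positive potential energy. We choose one point in each occupied cell and sum. This gives $\int_{\mathcal O}f^2\le Cq_\omega[f]$, where $\mathcal O$ is the union of the occupied cells. Let $W$ be a block that is not sparse, and let $\bar f$ be the mean of $f$ on $W$. By Poincar\'e's inequality,
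\[
\int_Wf^2\le\int_W(f-\bar f)^2+R^{1/4}|W\cap\mathcal O|\,\bar f^{\,2}\le CR^{1/4}\Big(r^2\int_W|\nabla f|^2+\int_{W\cap\mathcal O}f^2\Big).
\]
Summing over $W$ proves (i).

(ii) Put $\eta:=R^{-1/4}$. By the exponential Chebyshev inequality, a block is sparse with probability at most
\[
\eta^{-\eta r^d}(\e^{-\nu}+\eta)^{r^d}\le\exp\big(-r^d(\nu-CR^{-1/4}\ln R)\big).
\]
At most $R^C$ blocks meet $Q$. If $|S\cap Q|\ge V$, at least $k:=\lceil V/r^d\rceil$ of them are sparse. The blocks are independent, and there are at most $R^{Ck}\le\exp(Ckr^dR^{-1/2}\ln R)$ ways to choose $k$ of them. A union bound proves (ii).

(iii) Let $\psi:=(f-\tau)_+$ with $\tau:=R^{-d/2-1/4}$. Chebyshev's inequality on $A^c$ gives $|\{\psi>0\}|\le|A|+C_1R^{d-1/4}$. Also, $\|\psi\|\ge\|f\|_{L^2(A)}-\tau|A|^{1/2}\ge1-CR^{-1/4}$. The claim follows from the Faber--Krahn inequality, by which
\[
T[f]\ge T[\psi]\ge\big(v/|\{\psi>0\}|\big)^{2/d}\|\psi\|^2 .\qedhere
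\]
\end{proof}

It follows that two low eigenvalues in one cube cost twice as much as one.

\begin{lemma}\label{lemLif}
For admissible $Q$ and $k\in\{1,2\}$, locally uniformly in $\nu$,
\begin{equation}\label{lifk}
\PP(\lambda_1(Q)\le E)\ge\e^{-y-CR^{d-1}},\qquad\PP(\lambda_k(Q)\le E)\le\e^{-ky+CR^{d-1/5}}.
\end{equation}
In particular, $\PP(\lambda_2(Q)\le\widehat E)\le\e^{-4y/3}$, and \eqref{lif} holds.
\end{lemma}

\begin{proof}
The lower bound is obtained by requiring that no point lies within distance $a$ of a fixed ball of volume $vR^d$ in $Q$.

Suppose that $\lambda_k(Q)\le E$. Then there are $k$ normalized functions $0\le f_i\in H_0^1(Q)$ with $q_\omega[f_i]\le E$ and with disjoint sets $\{f_i>0\}$. For $k=2$, take the positive and negative parts of a second eigenfunction if it changes sign. If it does not, take its modulus and a non-negative ground state orthogonal to it. If $|S\cap Q|\le2vR^d$, we apply Lemma~\ref{lemCG}(i) and (iii) to $f_i$ and $A=S\cap Q\cap\{f_i>0\}$. So in any case $|S\cap Q|\ge kvR^d-CR^{d-1/4}$, and Lemma~\ref{lemCG}(ii) gives the upper bound.

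The bound at $\widehat E$ follows because $2\kappa\widehat E^{-d/2}=3y/2$. Finally, \eqref{lif} follows from \eqref{lifk}, \eqref{count} and \eqref{ims2} with $\ell=2b=2R^2$.
\end{proof}

\begin{defn}\label{defReg}
An admissible cube $Q$ centered at the origin is \emph{regular} for $\omega$ if
\begin{itemize}
\item[(R1)] $|S\cap Q|\le vR^d(1+R^{-1/6})$, and
\item[(R2)] every ball of radius one contains at most $(\ln R)^2$ points of $\omega\cap2Q$.
\end{itemize}
The cube $z+Q$ is regular for $\omega$ if $Q$ is regular for $\omega-z$.
\end{defn}

Regularity of $Q$ depends only on $\omega\cap2Q$, and it passes to smaller concentric admissible cubes.

\begin{lemma}\label{lemReg}
Let $Q=Q_\ell$ be admissible, and write $\PP_E:=\PP(\,\cdot\mid\lambda_1(Q)\le E)$. For every fixed $p>0$ and large $R$ one has $\PP_E(Q\text{ is not regular})\le R^{-p}$. If $\ell=R(\ln R)^3$, then $X:=|\omega\cap2Q|-\nu|2Q|+y$ satisfies $\PP_E(|X|>R^{d-1/20})\to0$.
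\end{lemma}

\begin{proof}
By Lemma~\ref{lemCG}(ii) and the lower bound in \eqref{lifk}, (R1) fails with $\PP_E$-probability at most $\exp(-cR^{d-1/6})$. The failure of (R2) is an increasing event of probability at most $R^C\e^{-(\ln R)^2}$, while $\{\lambda_1(Q)\le E\}$ is decreasing. By the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}, such events are negatively correlated. So the same bound holds under $\PP_E$.

For the second claim let $\theta=\pm R^{-1/10}$, and let $\PP'$ be the law of the Poisson process of intensity $\nu\e^\theta$. By \eqref{lifk} for this intensity, and since $\theta-\e^\theta\le-1$,
\begin{align*}
\E\big[\e^{\theta X}\mathbf 1\{\lambda_1(Q)\le E\}\big]&=\exp\big(\theta y+\nu|2Q|(\e^\theta-1-\theta)\big)\,\PP'(\lambda_1(Q)\le E)\\
&\le\exp\big(-y+CR^{d-1/5}(\ln R)^{3d}\big).
\end{align*}
Together with the lower bound in \eqref{lifk}, Markov's inequality gives
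\[
\PP_E(|X|>R^{d-1/20})\le2\exp\big(-R^{d-3/20}+CR^{d-1/5}(\ln R)^{3d}\big)\longrightarrow0 .\qedhere
\]
\end{proof}

The next lemma is a deterministic estimate of Agmon type.

\begin{lemma}\label{lemLoc}
Let $D$ be bounded and open, and let $w\ge R(\ln R)^2$. Assume that $\lambda_2(D\cap Q_{10w}(z))>\widehat E$ for all $z\in\Z^d$. If $k\in\{1,2\}$ and $\lambda_k(D)\le E$, then there are $z_1,\dots,z_k\in\Z^d$, with $|z_1-z_2|_\infty>4w$ if $k=2$, such that
\[
\lambda_1(D\cap Q_w(z_i))\le\lambda_k(D)+\e^{-cw/R},\qquad i\le k .
\]
\end{lemma}

\begin{proof}
Put $g:=(\widehat E-E)/2$ and $b:=\lceil(C_0/g)^{1/2}\rceil\le CR$. Let $Z$ be the set of all $z\in b\Z^d$ with $\lambda_1(D\cap Q_{2b}(z))\le\widehat E$, and let $F:=\bigcup_{z\in Z}\overline{Q_{2b}(z)}$. By \eqref{ims} with $\ell=2b$,
\begin{equation}\label{out}
\lambda_1(D\setminus F)\ge E+g .
\end{equation}
In particular $Z\ne\emptyset$. No two points $z,z'\in Z$ satisfy $2b\le|z-z'|_\infty\le4w$, for otherwise $\lambda_2(D\cap Q_{10w}(z))\le\widehat E$. Let $Z_0\subset Z$ be a maximal subset with mutual $|\cdot|_\infty$-distances at least $2b$. These distances then exceed $4w$, and $F\subset\bigcup_{z\in Z_0}\overline{Q_{6b}(z)}$.

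Let $\varphi$ be a normalized eigenfunction on $D$ with eigenvalue at most $E$. Let $M(t)$ be the integral of $\varphi^2$ over $\{\operatorname{dist}(\cdot,F)>t\}$. We apply \eqref{cut} and \eqref{out} with the cutoff $\min\{1,(\operatorname{dist}(\cdot,F)-t)_+/h\}$ and find $gM(t+h)\le h^{-2}M(t)$ for $t\ge0$ and $h>0$. Iterating with $h=(\e/g)^{1/2}\le CR$ gives $M(w/8)\le\e^{-cw/R}$.

Now choose a cutoff $0\le\chi\le1$ with $|\nabla\chi|\le1$ that equals one within distance $w/8$ of $F$ and vanishes beyond distance $w/4$. Let $\varphi_i$, $i\le k$, be the first orthonormal eigenfunctions on $D$. Then $\chi\varphi_i\in H_0^1(D')$, where $D':=D\cap\bigcup_{z\in Z_0}Q_w(z)$. By \eqref{cut},
\[
\langle\chi\varphi_i,\chi\varphi_j\rangle=\delta_{ij}+O(\e^{-cw/R}),\qquad q_\omega(\chi\varphi_i,\chi\varphi_j)=\lambda_i(D)\delta_{ij}+O(\e^{-cw/R}).
\]
Hence $\lambda_k(D')\le\lambda_k(D)+\e^{-cw/R}<\widehat E$, with a smaller $c$. The operator on $D'$ is the direct sum of those on $D\cap Q_w(z)$, $z\in Z_0$, and each summand has at most one eigenvalue below $\widehat E$. So the first $k$ eigenvalues on $D'$ are the ground-state energies of $k$ different summands.
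\end{proof}

As a consequence, the integrated density of states is already seen in rather small cubes.

\begin{lemma}\label{lemSmall}
Uniformly for $R(\ln R)^3\le\ell\le R^2$,
\[
\PP(\lambda_1(Q_\ell)\le E)\ge(1-o(1))\,\ell^d\,\cN(E-R^{-d-3}).
\]
\end{lemma}

\begin{proof}
Let $M:=R^{d+3}$, $E':=E-\frac12R^{-d-3}$ and $A:=\{\lambda_1(Q_M)\le E',\ \lambda_2(Q_M)>\widehat E\}$. By \eqref{ims2} with $b=R^{d+2}$, \eqref{count} and Lemma~\ref{lemLif},
\[
(M-b)^d\,\cN(E-R^{-d-3})\le\E\,\cC(Q_M,E')\le\PP(A)+CM^d\e^{-4y/3}.
\]
In view of \eqref{lif}, this gives $\PP(A)\ge(1-o(1))M^d\cN(E-R^{-d-3})$.

On $A$, Lemma~\ref{lemLoc} with $w=R(\ln R)^2$ provides a cube $Q_w(z)$ that meets $Q_M$ and has $\lambda_1(Q_w(z))\le E'+\e^{-c(\ln R)^2}\le E$. The set of $x$ with $Q_\ell(x)\supset Q_w(z)$ has volume $(\ell-w)^d$ and lies in $Q_{M+2\ell}$. By stationarity,
\[
(\ell-w)^d\,\PP(A)\le\E\int_{Q_{M+2\ell}}\mathbf 1\{\lambda_1(Q_\ell(x))\le E\}\ud x=(M+2\ell)^d\,\PP(\lambda_1(Q_\ell)\le E).
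\]
Since $w/\ell\to0$ and $\ell/M\to0$, the claim follows.
\end{proof}

We come to the central estimate. For the free Laplacian, a dilation by $\e^s$ multiplies the eigenvalues by $\e^{-2s}$. We show that in a regular cube this remains true to first order, as an upper bound, although the impurities keep their size.

\begin{lemma}\label{lemDil}
Let $Q$ be centered at the origin and regular for $\omega$, and let $\lambda:=\lambda_1(Q,\omega)\le E$. Then, for $|s|\le R^{-1/2}$,
\[
\lambda_1(\e^sQ,\e^s\omega)\le\lambda-2sE+|s|ER^{-1/13}.
\]
\end{lemma}

\begin{proof}
Points outside $2Q$ play no role, and we discard them. By (R2), every $x\in\R^d$ then lies in at most $C(\ln R)^2$ of the balls $B(x_j,2a)$. Let $\varphi\ge0$ be a normalized ground state. By Lemma~\ref{lemCG}(i), part (iii) of that lemma applies to $\varphi$ with $A=S\cap Q$. Using (R1), we find
\begin{equation}\label{kin}
E(1-CR^{-1/6})\le T[\varphi]\le E,\qquad\text{hence}\qquad U_\omega[\varphi]\le CER^{-1/6}.
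\end{equation}
For $f\in H_0^1(Q)$ put $f_s(x):=\e^{-ds/2}f(\e^{-s}x)$. Then $f_s\in H_0^1(\e^sQ)$, $\|f_s\|=\|f\|$ and $T[f_s]=\e^{-2s}T[f]$. By \eqref{kin},
\begin{equation}\label{kins}
T[\varphi_s]\le T[\varphi]-2sE+C|s|ER^{-1/6}.
\end{equation}

\emph{Case (P).} Here $U_{\e^s\omega}[\varphi_s]=\e^{-s}U_\omega[\varphi]$, and the claim follows from \eqref{kin} and \eqref{kins}.

\emph{Case (S).} Here $U_{\e^s\omega}[\varphi_s]=\e^{-ds}\Phi(s)^2$, where
\[
\Phi(s)^2:=\sum_j\int u(\xi)\,\varphi(x_j+\e^{-s}\xi)^2\ud\xi .
\]
We regard $\Phi(s)$ as a weighted $L^2$-norm in $(j,\xi)$. Minkowski's inequality gives
\[
|\Phi(s)-\Phi(0)|\le|s|\sup_{|t|\le|s|}\Big(\sum_j\int u(\xi)\,|\e^{-t}\xi|^2\,|\nabla\varphi(x_j+\e^{-t}\xi)|^2\ud\xi\Big)^{1/2}\le C|s|E^{1/2}\ln R .
\]
Since $\Phi(0)\le CE^{1/2}R^{-1/12}$ by \eqref{kin}, we get $U_{\e^s\omega}[\varphi_s]\le U_\omega[\varphi]+C|s|ER^{-1/12}\ln R$. Together with \eqref{kins}, this proves the claim.

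\emph{Case (H).} If $s\ge0$, then $\varphi_s$ vanishes on the balls $B(\e^sx_j,a)$, and \eqref{kins} suffices. Let $s<0$ and $h:=a(\e^{-s}-1)\le2a|s|$. We first have to make $\varphi$ vanish on the larger balls $B(x_j,a+h)$. For this we show that $M_j:=\operatorname{ess\,sup}_{B(x_j,2a)}\varphi$ satisfies
\begin{equation}\label{sumM}
\sum_jM_j^2\le CER^{-1/6}(\ln R)^2 .
\end{equation}
Let $g:=\e^{\Delta}\varphi$, with the Laplacian on $\R^d$. Since $(1-\e^{-t})^2\le t(1-\e^{-2t})$ for $t\ge0$, Plancherel's theorem gives
\[
\|\varphi-g\|^2\le T[\varphi]-T[g]\le R^{-2}.
\]
So Lemma~\ref{lemCG}(iii) applies also to $g/\|g\|$ with $A=S\cap Q$, and $T[g]\ge E(1-CR^{-1/6})$. Inserting this into the last display yields $\|\varphi-g\|^2\le CER^{-1/6}$. As $\varphi$ vanishes on the obstacles, we conclude that
\[
\sum_j\int_{B(x_j,a)}g^2\le CER^{-1/6}(\ln R)^2 .
\]
For $|x-x'|\le3a$ one has $\e^{-|x-\xi|^2/2}\le C\e^{-|x'-\xi|^2/4}$ for all $\xi$. Hence \eqref{dom} gives $M_j\le C\inf_{B(x_j,a)}g$, and \eqref{sumM} follows.

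Let $\psi\ge0$ solve $-\Delta\psi=1$ in $\{a<|x|<2a\}$, with $\psi=0$ on the inner and $\psi=1$ on the outer boundary. Define $\zeta:=(\varphi-M_j\psi(\cdot-x_j))_+$ on the corresponding annulus around $x_j$, and $\zeta:=0$ elsewhere. Then $\zeta\in H^1(\R^d)$ and $0\le\zeta\le\varphi$, so we may test the eigenvalue equation with $\zeta$. This gives $T[\zeta]=\int(\lambda\varphi-M_j)\zeta\le0$. Thus $\varphi(x)\le M_j\psi(x-x_j)\le CM_j(|x-x_j|-a)$ on the annulus, and
\[
\int_{B(x_j,a+2h)}\varphi^2\le Ch^3M_j^2 .
\]
Finally let $\chi:=\min\{1,(\operatorname{dist}(\cdot,\omega)-a-h)_+/h\}$. By the last display, \eqref{sumM} and \eqref{cut}, we have $\|\chi\varphi\|^2\ge1/2$ and
\[
T[\chi\varphi]/\|\chi\varphi\|^2\le\lambda+ChER^{-1/6}(\ln R)^2 .
\]
The function $(\chi\varphi)_s$ vanishes on all balls $B(\e^sx_j,a)$, and its Rayleigh quotient is $\e^{-2s}$ times that of $\chi\varphi$. Since $\lambda=T[\varphi]$, the claim follows from \eqref{kins}.
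\end{proof}

Averaging over dilations now gives the Wegner-type estimate. It is important that the bound is linear in $|I|$ and retains the small factor $\cN(E)$.

\begin{lemma}\label{lemWeg}
Let $w=R^{d+2}$. For every interval $I\subset(0,E]$,
\[
\PP\big(Q_{2w}\text{ is regular},\ \lambda_1(Q_w)\in I,\ \lambda_1(Q_{2w})\in I\big)\le R^C|I|\,\cN(E).
\]
\end{lemma}

\begin{proof}
Call the event $A$. Put $Q:=Q_w$ and $s_0:=w^{-d-1}$. For $0\le s\le s_0$ let $A_s$ be the event that $\e^sQ$ is regular and $\lambda_1(\e^sQ)\in I$. Since $Q_w\subset\e^sQ\subset Q_{2w}$, we have $A\subset A_s$. We write
\[
\lambda(s):=\lambda_1(\e^sQ,\e^s\omega),\qquad J:=\{s\in[0,s_0]:\e^s\omega\in A_s\}.
\]
If $s\in J$, then Lemma~\ref{lemDil}, applied to $\e^sQ$ and $\e^s\omega$, gives $\lambda(s')\le\lambda(s)-(s'-s)E$ for all $s'\in[s,s_0]$. Hence $J$ has diameter at most $|I|/E$, and $J\ne\emptyset$ implies $\lambda(s_0)\le E$.

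If $J\ne\emptyset$, then (R2) also gives $|\omega\cap2Q|\le Cw^d(\ln R)^2$, so that $1/2\le Z_s\le2$ for all $s\in[0,s_0]$. Using \eqref{tilt} twice, we obtain
\begin{align*}
s_0\,\PP(A)\le\int_0^{s_0}\PP(A_s)\ud s=\E\int_JZ_s\ud s&\le\frac{4|I|}{E}\,\E\big[Z_{s_0}\mathbf 1\{\lambda(s_0)\le E\}\big]\\
&=\frac{4|I|}{E}\,\PP\big(\lambda_1(\e^{s_0}Q)\le E\big).
\end{align*}
By \eqref{count}, the last probability is at most $2w^d\cN(E)$.
\end{proof}

\end{document}
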